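\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{On the homological invariance of hyperbolic cohomology classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a mapping theorem for hyperbolic cohomology classes which extends the invariance theorems of Brunnbauer and Kotschick, and we determine when invariance holds without any connectivity assumption. For finite complexes with fundamental group $\pi$, hyperbolicity in degree $k$ is invariant under homology equivalences if and only if $k\leq 2$ or $\pi$ is amenable. For closed $n$-manifolds it is invariant under homology cobordisms if and only if $k\leq 2$, $k\geq n-1$, or $\pi$ is amenable. We give applications to K\"ahler and balanced manifolds.
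\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Gromov~\cite{Gr91} singled out those real cohomology classes whose lifts to the universal covering have bounded primitives. For these \emph{hyperbolic} classes Brunnbauer and Kotschick proved the following homological invariance~\cite[Theorems~2.4 and~2.5]{BK}, see also~\cite{BKS}. If $X$ is a finite complex with fundamental group $\pi$ and with $\pi_i(X)=0$ for $2\leq i\leq k-1$, then a class in $H^k(B\pi;\R)$ is hyperbolic as soon as its pullback to $X$ is. The case $k=2$, where the hypothesis is empty, underlies the birational invariance of weak K\"ahler hyperbolicity~\cite{BCDT}. In higher degrees the hypothesis is very restrictive, and it was inherited by the results of Fu, Wang and Wu~\cite{FWW} on balanced manifolds. The purpose of this paper is to find out how much of it is needed.

In Section~\ref{s:maps} we prove a mapping theorem, Theorem~\ref{t:mapping}, in which the classifying map is replaced by a $\pi_1$-surjective map with amenable kernel. For the classifying map itself it shows that all hyperbolic classes of degree $k$ come from hyperbolic classes of $B\pi$ if $\pi_i(X)$ is a torsion group for $2\leq i\leq k-2$ and $\pi_{k-1}(X)$ has finite rank. For maps of non-zero degree between closed manifolds we obtain invariance in all degrees with no condition on higher homotopy groups (Theorem~\ref{t:degree}).

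Section~\ref{s:nonamenable} settles whether, in general, connectivity can be replaced by a purely homological hypothesis. By Theorem~\ref{t:main}, hyperbolicity in degree $k$ is invariant under $\pi_1$-isomorphic homology equivalences if and only if $k\leq 2$ or the fundamental group is amenable. For homology cobordisms of closed $n$-manifolds the only further degrees with invariance are $n-1$ and $n$. The counterexamples exist for every finitely presented non-amenable group. They come from matrices over the group ring which map $\ell^\infty(\pi)^m$ onto $\ell^\infty(\pi)^{m+1}$.

In Section~\ref{s:examples} we show that neither the amenability of the kernel nor any of the homological conditions in the mapping theorem can be omitted. We then construct a K\"ahler class which is atoroidal but not hyperbolic, and remove the homotopy assumption from a theorem of~\cite{FWW}.

\section{Hyperbolic classes and maps with amenable kernel}\label{s:maps}

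All complexes and manifolds are connected, and manifolds are smooth. We use the terminology of~\cite{Gr91,BK}.

\begin{defn}
A class $w\in H^k(X;\R)$ on a finite simplicial complex is \emph{hyperbolic} if the lift of a representing piecewise smooth form to the universal covering $\tilde X$ has a primitive that is bounded for a lifted metric. A class on an arbitrary CW complex is \emph{hyperbolic} if all its pullbacks to finite simplicial complexes are. The space of hyperbolic classes is denoted by $V^k_{hyp}(X)$.
\end{defn}

These spaces are independent of the choices and natural under continuous maps. They vanish for $k=1$, and they contain the spaces $V^k_b(X)$ of bounded classes, see~\cite[Section~2]{BK}.

For a group $Q$ let $\ell^\infty(Q)$ be the module of bounded real functions, with $(g\varphi)(x)=\varphi(g^{-1}x)$. A homomorphism $\pi_1(X)\to Q$ turns it into a local system on $X$. We write $\iota$ for the maps in homology and cohomology induced by the inclusion $\R\subset\ell^\infty(Q)$ of the constants. Cohomology with these coefficients goes back to Gersten~\cite{Ge}. The next lemma is essentially known, compare~\cite{ABW,FS,Mi}.

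\begin{lem}\label{l:coeff}
Let $X$ be a finite complex and $\phi\colon\pi=\pi_1(X)\to Q$ a homomorphism. The kernel of
\[ \iota\colon H^k(X;\R)\longrightarrow H^k(X;\ell^\infty(Q)) \]
is contained in $V^k_{hyp}(X)$, and it equals $V^k_{hyp}(X)$ if $\ker\phi$ is amenable.
\end{lem}
\begin{proof}
By homotopy invariance we may take $X$ to be simplicial. Suppose first that $\phi$ is the identity. A bounded simplicial cochain $a$ on $\tilde X$ defines the equivariant cochain $\sigma\mapsto(g\mapsto a(g^{-1}\sigma))$ with values in $\ell^\infty(\pi)$. As $X$ is finite, this is an isomorphism of cochain complexes. So $\iota w=0$ means that the lift of a simplicial cocycle representing $w$ has a bounded primitive. Integration over simplices takes bounded forms to bounded cochains. Its right inverse, given by the Whitney forms, takes bounded cochains to bounded forms. Both are equivariant cochain maps, so $\iota w=0$ if and only if $w$ is hyperbolic.

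In general, composition with $\phi$ is a $\pi$-map $\ell^\infty(Q)\to\ell^\infty(\pi)$ fixing the constants, which gives the asserted inclusion. If $N=\ker\phi$ is amenable, there is such a map in the other direction as well. Namely, choose a left invariant mean $\mu$ on $N$ and a $\phi(\pi)$-equivariant map of sets $r\colon Q\to\phi(\pi)$, and send $\varphi\in\ell^\infty(\pi)$ to $\bar\varphi\circ r$, where $\bar\varphi(\phi(g))=\mu(n\mapsto\varphi(gn))$.
\end{proof}

For trivial $Q$ this is the vanishing of hyperbolic classes on complexes with amenable fundamental group~\cite[Theorem~3.2]{BK}. The lemma also shows that on an infinite complex every class in the kernel of $\iota$ is hyperbolic.

Here is the mapping theorem.

\begin{thm}\label{t:mapping}
Let $k\geq 2$, and let $f\colon X\to Y$ be a map from a finite complex to a CW complex which is surjective on fundamental groups, with amenable kernel. Assume that the homotopy fibre $F$ of $f$ satisfies
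\[ H_i(F;\R)=0 \ \text{ for } 1\leq i\leq k-2 \qquad\text{and}\qquad \dim H_{k-1}(F;\R)<\infty . \]
Then
\[ V^k_{hyp}(X)=f^*V^k_{hyp}(Y). \]
If moreover $H_{k-1}(F;\R)=0$, then $w\in H^k(Y;\R)$ is hyperbolic if and only if $f^*w$ is.
\end{thm}
\begin{proof}
Put $Q=\pi_1(Y)$ and $L=\ell^\infty(Q)$. The fibre $F$ is connected, and for every $\R Q$-module $A$ the Serre spectral sequence yields an exact sequence
\begin{multline}\label{eq:serre}
H^{k-1}(Y;A)\xrightarrow{f^*}H^{k-1}(X;A)\xrightarrow{\ \rho\ }\Hom_Q(H_{k-1}(F;\R),A)\\
\longrightarrow H^k(Y;A)\xrightarrow{f^*}H^k(X;A),
\end{multline}
natural in $A$, in which $\rho$ is the restriction to the fibre. Let $\beta$ denote the connecting homomorphism of the coefficient sequence $0\to\R\to L\to L/\R\to 0$. Its image is the kernel of $\iota$.

Let $v\in V^k_{hyp}(X)$. By Lemma~\ref{l:coeff} we can write $v=\beta u$ with $u\in H^{k-1}(X;L/\R)$. We shall modify $u$ so that it restricts to zero on $F$. Let $E\subset L$ be the preimage of the image of $\rho(u)$. This is a finite-dimensional invariant subspace containing the constants. The group $Q$ acts on $E$ by isometries of the supremum norm, and so its image in $GL(E)$ has compact closure. Averaging over this closure, we find a $Q$-invariant linear functional $\lambda$ on $E$ with $\lambda(1)=1$. Extend it to a bounded functional on $L$, not necessarily invariant, and define
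\[ P\colon L\to L,\qquad (P\varphi)(g)=\lambda(g^{-1}\varphi). \]
The map $P$ is equivariant, since $(P(h\varphi))(g)=\lambda(g^{-1}h\varphi)=(P\varphi)(h^{-1}g)$. It fixes the constants, and it sends $\varphi\in E$ to the constant $\lambda(\varphi)$. The induced endomorphism $\bar P$ of $L/\R$ therefore satisfies
\[ \beta(\bar P_*u)=\beta u=v \qquad\text{and}\qquad \rho(\bar P_*u)=\bar P\circ\rho(u)=0 . \]
By~\eqref{eq:serre} there is a $u'\in H^{k-1}(Y;L/\R)$ with $\bar P_*u=f^*u'$. Then $v=f^*(\beta u')$, and $\beta u'$ is hyperbolic because it lies in the kernel of $\iota$. The opposite inclusion is naturality.

If $H_{k-1}(F;\R)=0$, then~\eqref{eq:serre} shows that $f^*$ is injective on $H^k(Y;\R)$, and the last claim follows.
\end{proof}

The homotopy fibre of the classifying map $c\colon X\to B\pi$ is $\tilde X$. Thus, for $k=2$, we recover the equality $V^2_{hyp}(X)=c^*V^2_{hyp}(B\pi)$ of~\cite{BK} for all finite $X$. In higher degrees the rational Hurewicz theorem gives:

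\begin{cor}\label{c:classifying}
Let $k\geq 3$, and let $X$ be a finite complex with fundamental group $\pi$ such that $\pi_i(X)\otimes\Q=0$ for $2\leq i\leq k-2$ and $\dim\pi_{k-1}(X)\otimes\Q<\infty$. Then
\begin{equation}\label{eq:invariance}
V^k_{hyp}(X)=c^*V^k_{hyp}(B\pi).
\end{equation}
If $\pi_{k-1}(X)\otimes\Q=0$, then $w\in H^k(B\pi;\R)$ is hyperbolic if and only if $c^*w$ is.
\end{cor}

In degree two the gain is that one can pass from the fundamental group to a quotient.

\begin{cor}\label{c:quotient}
Let $G$ be finitely presented, let $N$ be an amenable normal subgroup with $\dim H_1(N;\R)<\infty$, and let $p\colon G\to G/N$ be the projection. Then
\[ V^2_{hyp}(BG)=p^*V^2_{hyp}(B(G/N)). \]
\end{cor}
\begin{proof}
Let $X$ be a finite presentation complex for $G$. The homotopy fibre of $X\to B(G/N)$ has fundamental group $N$, so Theorem~\ref{t:mapping} applies. It remains to note that $c^*$ is injective on $H^2(BG;\R)$.
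\end{proof}

\begin{rem}
The last statement of Theorem~\ref{t:mapping} contains Theorems~2.4 and~2.5 of~\cite{BK}. Formula~\eqref{eq:invariance} appears in~\cite[Corollary~3.1]{FWW} under the assumption that $\pi_i(X)=0$ for $2\leq i\leq k-1$. The model for admitting amenable kernels is Gromov's mapping theorem~\cite{Gr82}, by which a $\pi_1$-surjective map with amenable kernel induces isomorphisms in bounded cohomology. That theorem needs no assumption on the fibre. We shall see in Section~\ref{s:examples} that Theorem~\ref{t:mapping} does.
\end{rem}

For closed manifolds Poincar\'e duality can take the place of connectivity. We denote by $f_!$ the Gysin homomorphism, defined by $f_!v\cap[N]=f_*(v\cap[M])$.

\begin{thm}\label{t:degree}
Let $M$ be a closed oriented $n$-manifold with fundamental group $\pi$.
\begin{enumerate}
\item Let $f\colon M\to N$ be a map to a closed oriented $n$-manifold which has amenable kernel on fundamental groups. Then $f_!V^k_{hyp}(M)\subset V^k_{hyp}(N)$ for all $k$. If $\deg f\neq 0$, then $w\in H^k(N;\R)$ is hyperbolic if and only if $f^*w$ is.
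\item Assume that $H_i(\tilde M;\R)=0$ for $2\leq i\leq n-k$, which is no restriction if $k\geq n-1$. Then $v\in H^k(M;\R)$ is hyperbolic if and only if $\iota\, c_*(v\cap[M])=0$ in $H_{n-k}(B\pi;\ell^\infty(\pi))$.
\end{enumerate}
\end{thm}
\begin{proof}
For the first part use coefficients in $\ell^\infty(\pi_1(N))$ on both manifolds. If $v$ is hyperbolic, then $\iota v=0$ by Lemma~\ref{l:coeff}, and so
\[ \iota(f_!v)\cap[N]=f_*(\iota v\cap[M])=0 . \]
Poincar\'e duality with local coefficients gives $\iota(f_!v)=0$. The remaining claim follows from $f_!f^*w=(\deg f)w$.

In the second part, $v$ is hyperbolic if and only if $\iota(v\cap[M])$ vanishes in $H_{n-k}(M;\ell^\infty(\pi))$, again by duality. The homology spectral sequence of $\tilde M\to M\to B\pi$ shows that $c_*$ is injective on this group.
\end{proof}

\begin{rem}
Homology with coefficients in $\ell^\infty(\pi)$ is the uniformly finite homology of Block and Weinberger~\cite{BW}. For $k=n$ the second part is their approach to bounded primitives of volume forms. For $v=c^*w$ it says that hyperbolicity depends only on $w\cap c_*[M]$.
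\end{rem}

\section{Non-amenable groups and homology equivalences}\label{s:nonamenable}

It is easy to see that~\eqref{eq:invariance} requires some hypothesis. For $k\geq 3$ the top class of $T^k\# T^k$ is hyperbolic, since the fundamental group is not amenable~\cite{BW}, whereas the classifying space $T^k\vee T^k$ has no non-zero hyperbolic classes. In this example, however, the classifying map changes the homology. In view of Theorem~\ref{t:degree} one could hope that hyperbolicity is preserved by all maps which change neither the homology nor the fundamental group.

\begin{defn}
A \emph{homology equivalence over $\pi$} is a map between finite complexes with fundamental group $\pi$ that induces isomorphisms on $\pi_1$ and on integral homology. A \emph{homology cobordism over $\pi$} is a compact oriented cobordism $W$ between closed manifolds $M_0$ and $M_1$ for which both inclusions $M_i\subset W$ are homology equivalences over $\pi$.
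\end{defn}

\begin{thm}\label{t:main}
Let $\pi$ be a finitely presented group, and let $1\leq k\leq n$.
\begin{enumerate}
\item The equality $V^k_{hyp}(X)=f^*V^k_{hyp}(Y)$ holds for all homology equivalences $f\colon X\to Y$ over $\pi$ if and only if $k\leq 2$ or $\pi$ is amenable.
\item The isomorphism $H^k(M_0;\R)\cong H^k(M_1;\R)$ identifies $V^k_{hyp}(M_0)$ with $V^k_{hyp}(M_1)$ for all homology cobordisms over $\pi$ between $n$-manifolds if and only if $k\leq 2$, $k\geq n-1$, or $\pi$ is amenable.
\end{enumerate}
\end{thm}

The proof occupies the rest of this section. We need the existence of almost Euclidean subspaces of $\ell^1$ of proportional dimension.

\begin{thm}[Kashin~\cite{Ka}, see also {\cite[Chapter~6]{Pi}}]\label{t:kashin}
For every $0<\theta<1$ there is a constant $K$ such that for all integers $1\leq j\leq\theta d$ the space $\R^d$ has a $j$-dimensional subspace on which $\sqrt d\,\|x\|_2\leq K\|x\|_1$.
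\end{thm}

Let $\varepsilon\colon\Q\pi\to\Q$ be the augmentation, applied to matrices entry by entry.

\begin{prop}\label{p:matrix}
Let $\pi$ be a finitely generated non-amenable group, $L=\ell^\infty(\pi)$, and $r\geq 1$. For some $m$ there are an $(r\times m)$-matrix $A$ and an $(m\times m)$-matrix $B$ over $\Z\pi$ such that $\varepsilon(B)$ is the identity matrix and
\[ L^m\longrightarrow L^r\oplus L^m,\qquad h\mapsto(Ah,Bh) \]
is surjective.
\end{prop}
\begin{proof}
By Theorem~\ref{t:kashin} with $\theta=3/4$, there is a $K\geq 1$ such that for every $m\geq 2$ some $(m+1)$-dimensional subspace $E\subset\R^{2m}$ satisfies
\begin{equation}\label{eq:spread}
\sqrt{2m}\,\|x\|_2\leq K\|x\|_1\qquad\text{for all } x\in E .
\end{equation}
Rational subspaces are dense in the Grassmannian, so after doubling $K$ we may assume that $E$ is defined over $\Q$. Put $\delta=1/(16K^2)$. By Kesten's theorem~\cite{Kes}, the average over a finite symmetric generating set of $\pi$ has norm less than one on $\ell^2(\pi)$. Expanding a high power of it, we obtain $s_1,\ldots,s_m\in\pi$, not necessarily distinct, with $m\geq 1/\delta$ and
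\[ \|s_1+\cdots+s_m\|_{\ell^2(\pi)\to\ell^2(\pi)}\leq\delta m . \]

Consider the graph with vertex set $\pi$ which has, for every $g\in\pi$ and $1\leq i\leq m$, an edge joining $g$ to $s_i^{-1}g$. We label the two ends of this edge by $(g,i,+)$ and $(s_i^{-1}g,i,-)$. Thus the ends at a vertex $g$ are the $2m$ triples $(g,i,\pm)$, and a loop has two ends at the same vertex. If $D\subset\pi$ is finite, then the number of edges with both ends in $D$ is
\[ \sum_i\langle s_i1_D,1_D\rangle\leq\delta m|D|\leq t|D|,\qquad\text{where } t=\lceil\delta m\rceil\leq 2\delta m . \]
This is the hypothesis of the marriage theorem for families of finite sets~\cite{Ha}, when every edge is to be matched with one of $t$ copies of one of its vertices. Hence we can mark one end of every edge in such a way that at most $t$ ends are marked at each vertex.

Write the coordinates of $\R^{2m}$ as $x_i^\pm$. For any subspace $E$ satisfying~\eqref{eq:spread} define
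\[ T\colon\ell^1(\pi;E)\to\ell^1(\pi)^m,\qquad (Tx)_i(g)=x_i^+(g)+x_i^-(s_i^{-1}g). \]
In other words, $x$ is a function on the ends, and $T$ adds its two values on each edge. By the Cauchy--Schwarz inequality, the sum of the absolute values of $x$ over the marked ends at $g$ is at most
\[ \sqrt t\,\|x(g)\|_2\leq K\sqrt\delta\,\|x(g)\|_1=\tfrac14\|x(g)\|_1 . \]
On each edge, $|Tx|$ is at least the absolute value of $x$ at the unmarked end minus that at the marked end. Summing over all edges gives
\[ \|Tx\|_1\geq\tfrac34\|x\|_1-\tfrac14\|x\|_1=\tfrac12\|x\|_1 . \]
By the Hahn--Banach theorem the adjoint of $T$ is surjective. In terms of a basis $(b_j)$ of $E$, this adjoint is the map $L^m\to L^{\dim E}$ with components
\[ h\mapsto\sum_i\bigl(b^+_{j,i}+b^-_{j,i}\,s_i^{-1}\bigr)h_i . \]

We apply this twice. The subspace chosen at the beginning yields a surjection $L^m\to L^{m+1}$ given by a matrix over $\Q\pi$. Adding identity maps and composing, we get such a surjection $L^m\to L^{m(r+m)}$. The line on which $x_i^+=-x_j^-$ for all $i$ and $j$ also satisfies~\eqref{eq:spread}. It yields the surjection $L^m\to L$, $h\mapsto\sum_i(1-s_i^{-1})h_i$, whose augmentation is zero. Composing the former map with $r+m$ copies of the latter and clearing denominators, we obtain a matrix $R$ over $\Z\pi$ with $\varepsilon(R)=0$ which maps $L^m$ onto $L^r\oplus L^m$.

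Let $J(h)=(0,h)$. Surjectivity of operators between Banach spaces is an open condition, so $R+q^{-1}J$ is surjective for a large integer $q$. We take for $A$ and $B$ the two blocks of $qR+J$.
\end{proof}

\begin{rem}
The proposition characterizes non-amenability, because an invariant mean would turn the surjection into a linear surjection $\R^m\to\R^{r+m}$. It is an analytic counterpart of the result of Bartholdi~\cite{Ba} that group algebras of non-amenable groups admit injections of free modules into free modules of smaller rank. Injectivity would not suffice here, since we need a lower bound in the $\ell^1$-norm. Placing a fixed subspace at every vertex of an expanding graph is the idea behind Tanner's codes~\cite{Ta}. It was combined with almost Euclidean subspaces, on finite graphs, by Guruswami, Lee and Razborov~\cite{GLR}.
\end{rem}

We now use these matrices to attach cells.

\begin{thm}\label{t:flexible}
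Let $Y$ be a finite complex of dimension $k\geq 3$ with non-amenable fundamental group $\pi$. There are a finite $k$-dimensional complex $X$ and a homology equivalence $f\colon X\to Y$ over $\pi$, inducing isomorphisms on $\pi_i$ for $i\leq k-2$, such that $H^k(X;\ell^\infty(\pi))=0$. In particular,
\[ V^k_{hyp}(X)=H^k(X;\R). \]
\end{thm}
\begin{proof}
Let $e_1,\ldots,e_r$ be the $k$-cells of $Y$. Up to homotopy equivalence we may assume that their attaching maps are based, with classes $\varphi_j\in\pi_{k-1}(Y^{(k-1)})$. Choose $A$ and $B$ as in Proposition~\ref{p:matrix}. Let $Z$ be the wedge of $Y^{(k-1)}$ with $m$ spheres $\sigma_1,\ldots,\sigma_m$ of dimension $k-1$. As $k\geq 3$, its fundamental group is $\pi$, and $\pi_{k-1}(Z)$ is a $\Z\pi$-module. Form $X$ by attaching $k$-cells $e'_1,\ldots,e'_r$ and $d_1,\ldots,d_m$ to $Z$ along
\[ \varphi_j+\sum_iA_{ji}\sigma_i \qquad\text{and}\qquad \sum_iB_{li}\sigma_i , \]
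respectively.

The retraction $Z\to Y^{(k-1)}$ sends these classes to $\varphi_j$ and to $0$. It therefore extends to a cellular map $f\colon X\to Y$ with $f_*e'_j=e_j$ and $f_*d_l=0$ on cellular chains. The map of integral cellular chain complexes is surjective. Its kernel is spanned by the $d_l$ and the $\sigma_i$, with boundary matrix $\varepsilon(B)$, and so is acyclic. Thus $f$ is an isomorphism on integral homology. For $i\leq k-2$ the map $\pi_i(Y^{(k-1)})\to\pi_i(X)$ is surjective and its composition with $f_*$ is bijective. Hence $f_*$ is bijective on $\pi_i$.

Finally, for $h\in\ell^\infty(\pi)^m$ consider the equivariant $(k-1)$-cochain on $\tilde X$ which has the value $h_i$ on the preferred lift of $\sigma_i$ and vanishes on the cells over $Y^{(k-1)}$. The values of its coboundary on the preferred lifts of the $k$-cells form the vector $(Ah,Bh)$. So every $k$-cochain is a coboundary. The last claim follows from Lemma~\ref{l:coeff}.
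\end{proof}

Taking for $Y$ the $k$-skeleton of $B\pi$, we see that the condition on $\pi_{k-1}(X)$ in Corollary~\ref{c:classifying} cannot be replaced by a homological condition on $c$.

\begin{cor}\label{c:sharp}
Let $k\geq 3$, and let $\pi$ be a non-amenable group for which $B\pi$ has finite $k$-skeleton. There is a finite complex $X$ with fundamental group $\pi$ and $\pi_i(X)=0$ for $2\leq i\leq k-2$ such that $c^*$ maps all of $H^k(B\pi;\R)$ injectively into $V^k_{hyp}(X)$. If $B\pi$ is finite of dimension $k$, then $c$ can be taken to be a homology equivalence.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $k=1$ or $\pi$ is amenable, all the hyperbolic subspaces in question vanish. For $k=2$ the first statement follows from $V^2_{hyp}(X)=c^*V^2_{hyp}(B\pi)$, and the second follows by applying the first to the inclusions $M_i\subset W$. If $k\geq n-1$ and $w\in H^k(W;\R)$, then the two classes $w|_{M_i}\cap[M_i]$ have the same image in the homology of $W$, and hence of $B\pi$. By Theorem~\ref{t:degree}, $w|_{M_0}$ is hyperbolic if and only if $w|_{M_1}$ is. This proves that the conditions are sufficient.

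Now let $\pi$ be non-amenable and $k\geq 3$. Let $Y$ be the wedge of $S^k$ with a finite presentation complex of $\pi$. Then $H^k(Y;\R)=\R$, and $V^k_{hyp}(Y)=0$ because hyperbolic classes vanish on spheres. Theorem~\ref{t:flexible} provides a homology equivalence $X\to Y$ over $\pi$ with $V^k_{hyp}(X)\neq 0$. This proves the first part.

For the second part let $3\leq k\leq n-2$. We repeat the construction with handles in place of cells. Let $U$ be a compact oriented $(n+1)$-manifold built from handles of index at most two according to a presentation of $\pi$, together with one trivially attached $k$-handle $e$. Then $M_0=\partial U$ has a connected summand $S^k\times S^{n-k}$. The class $w\in H^k(U;\R)$ dual to $e$ is non-zero on the sphere $S^k\subset M_0$, so $w|_{M_0}$ is not hyperbolic.

Choose $A$ and $B$ as in Proposition~\ref{p:matrix} with $r=1$. Introduce $m$ cancelling pairs of handles $(\sigma_i,\tau_i)$ of indices $(k-1,k)$, and $m$ cancelling pairs $(d_l,\rho_l)$ of indices $(k,k+1)$. In the handle chain complex over $\Z\pi$ we then have
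\[ \partial\tau_i=\sigma_i,\qquad \partial e=\partial d_l=0,\qquad \partial\rho_l=d_l . \]
The attaching spheres of the $k$-handles have codimension at least three in a connected $n$-manifold with fundamental group $\pi$. By the handle addition theorem~\cite[Chapter~5]{Wa}, we may therefore add $\pm g\tau_i$ to any other $k$-handle, for any $g\in\pi$, without changing $U$. In this way we replace $e$ and the $d_l$ by handles
\[ e'=e+\sum_iA_{1i}\tau_i \qquad\text{and}\qquad d'_l=d_l+\sum_iB_{li}\tau_i . \]
Let $U'$ be the union of $e'$, the $d'_l$, and all handles of index less than $k$, pushed into the interior of $U$. Put $M_1=\partial U'$ and $W=U\setminus\operatorname{int}U'$.

Both $U$ and $U'$ have handle decompositions with indices at most $n-2$, so they arise from their boundaries by attaching handles of index at least three. Moreover, $U$ arises from $U'$, and $W$ from $M_1\times[0,1]$, by attaching the $\tau_i$ and $\rho_l$, whose indices are also at least three. Hence $M_0$, $M_1$, $W$ and $U'$ are connected, and their inclusions into $U$ are isomorphisms on $\pi_1$. In the chain complex of $(U,U')$ we have $\partial\rho_l=-\sum_iB_{li}\tau_i$. Since $\varepsilon(B)$ is the identity, $H_*(W,M_1;\Z)=H_*(U,U';\Z)=0$, and by duality $H_*(W,M_0;\Z)=0$. So $W$ is a homology cobordism over $\pi$.

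Exactly as in the proof of Theorem~\ref{t:flexible}, we have $H^k(U';\ell^\infty(\pi))=0$. Thus $w$ is hyperbolic on $U'$, and therefore on $M_1$, although it is not hyperbolic on $M_0$.
\end{proof}

\section{Examples and applications}\label{s:examples}

We first go through the hypotheses of Theorem~\ref{t:mapping}. The kernel has to be amenable. For $k=2$ this is shown by mapping a surface of genus two to a point. For $k\geq 3$, apply Theorem~\ref{t:flexible} to the wedge of $S^k$ with the standard presentation complex of $\Z/2*\Z/3$. The resulting complex has the real homology of $S^k$ and a non-zero hyperbolic class of degree $k$, and we again map it to a point.

The vanishing of $H_i(F;\R)$ is needed for each single $i$ with $1\leq i\leq k-2$. Indeed, if $N$ is a closed oriented hyperbolic manifold of dimension $k-i$, then the top class of $S^i\times N$ is hyperbolic and does not come from $N$.

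For $k\geq 3$ the finiteness of $\dim H_{k-1}(F;\R)$ is needed by Corollary~\ref{c:sharp}. For instance, if $\pi=F_2\times\Z^{k-1}$, then $H_k(B\pi;\R)$ is spanned by two tori. So $V^k_{hyp}(B\pi)=0$, while $V^k_{hyp}(X)=\R^2$. In degree two a different example is required.

\begin{thm}\label{t:thompson}
There are a finitely presented group $G$ with an abelian normal subgroup $N$ and a hyperbolic class in $H^2(BG;\R)$ which is not pulled back from $B(G/N)$.
\end{thm}
\begin{proof}
Let $Q$ be Thompson's finitely presented group $V$, acting on the Cantor set $\mathcal C$, see~\cite{CFP}. For every $j$ it acts transitively on the ordered partitions of $\mathcal C$ into $j$ non-empty clopen sets. Let $N=C(\mathcal C,\Z)/\Z$ be the group of continuous integer-valued functions modulo constants, and put $G=N\rtimes Q$.

The action of $Q$ on the set $\Omega$ of non-empty proper clopen subsets is transitive with stabilizers isomorphic to $Q\times Q$, and it has finitely many orbits on $\Omega\times\Omega$. By a theorem of Cornulier~\cite{Co}, a permutational wreath product of finitely presented groups is finitely presented if the stabilizers are finitely generated and there are finitely many orbits of pairs. This applies to $\Z[\Omega]\rtimes Q$. The group $C(\mathcal C,\Z)$ is generated by the characteristic functions $1_U$, subject only to additivity. Consequently $N$ is the quotient of $\Z[\Omega]$ by the relations $\sum_i[U_i]=0$ for the partitions of $\mathcal C$ into two or three pieces. These form two orbits, so $G$ is finitely presented.

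Let $E=C(\mathcal C,\Z)\otimes\R$. The projection $u\colon G\to N\subset E/\R$ is a crossed homomorphism. Let $w\in H^2(BG;\R)$ be the image of its class under the connecting homomorphism of $0\to\R\to E\to E/\R\to 0$. Then $w$ vanishes in $H^2(BG;E)$. Evaluation along an orbit is an equivariant map $E\to\ell^\infty(Q)$ fixing the constants, so $w$ is hyperbolic by Lemma~\ref{l:coeff}.

As $u$ vanishes on the subgroup $Q$, so does $w$. If $w$ were pulled back from $Q$, it would therefore be zero, and $u$ would lift to a crossed homomorphism $\tilde u\colon G\to E$. The restriction of $\tilde u$ to $N$ would be a $Q$-equivariant homomorphism. Then $\mu(U)=1_U-\tilde u([1_U])\in\R$ would be an invariant finitely additive function on clopen sets with $\mu(\mathcal C)=1$. By transitivity it would take a single value $a$ on $\Omega$, and we would have both $2a=1$ and $3a=1$.
\end{proof}

\begin{rem}
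By Gromov's mapping theorem all bounded classes of $G$ come from $G/N$. So $w$ is another counterexample to the conjecture $V^2_b=V^2_{hyp}$ of~\cite[Section~6C]{Gr93}. This conjecture was disproved by Ascari and Milizia~\cite{AM} by a different method, following a finitely generated example of Frigerio and Sisto~\cite{FS}. In contrast, Corollary~\ref{c:quotient} shows that the equality $V^2_b=V^2_{hyp}$ does pass from $G/N$ to $G$ when the amenable group $N$ has finite first Betti number.
\end{rem}

A class of degree two is \emph{atoroidal} if it pulls back to zero under all maps from $T^2$. Answering a question of K\c{e}dra~\cite{Ked}, Brunnbauer and Kotschick~\cite[Corollary~4.3]{BK} found symplectic forms on closed four-manifolds which are atoroidal but not hyperbolic. The mapping theorem leads to K\"ahler examples, for which the failure of hyperbolicity is not detected by any amenable subgroup.

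\begin{cor}\label{c:kaehler}
There is a smooth complex projective surface $S$ with a K\"ahler form $\omega$ whose class is not hyperbolic, although $\omega$ is exact on every covering of $S$ with amenable fundamental group. In particular, $[\omega]$ is atoroidal.
\end{cor}
\begin{proof}
We start with a classical family of abelian varieties~\cite{Sh,Ku}. Equip $\Lambda=\Z[\sqrt2,i]^2$ with the Hermitian form $h=|z_1|^2-\sqrt2\,|z_2|^2$. The two embeddings with $\sqrt2\mapsto\pm\sqrt2$ and $i\mapsto i$ make $\Lambda$ a lattice in $E_1\oplus E_2=\mathbb C^2\oplus\mathbb C^2$. The corresponding forms $h_1$ and $h_2$ have signatures $(1,1)$ and $(2,0)$. Let $\Gamma$ be a torsion-free subgroup of finite index in $SU(\Lambda,h)$. It acts freely on the disc $\mathbb D$ of negative lines in $E_1$, and the quotient is a compact curve $C$ of genus $g\geq 2$. For $x\in\mathbb D$ give $E_1\oplus E_2$ the complex structure which is $-i$ on $x$ and $i$ on $x^\perp\oplus E_2$. This defines a holomorphic family of abelian fourfolds over $C$, polarized by $\operatorname{Im}(h_1+h_2)$. Its total space
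\[ Z=(\mathbb D\times E_1\times E_2)/(\Lambda\rtimes\Gamma) \]
is an aspherical projective manifold. The complex structure of $E_2$ does not vary, and unitary coordinates $\zeta_1,\zeta_2$ on $E_2$ are holomorphic functions on $\tilde Z$.

By Riemann--Roch, the holomorphic one-forms on $C$ with values in the flat unitary bundle defined by $E_2$ form a space of dimension at least $2g-2$. Lift a non-zero one to an equivariant $E_2$-valued form $\theta$ on $\mathbb D$, with components $\theta_j=t_j\,dx$. Then
\[ \eta=\operatorname{Re}\,(d\zeta_1\wedge\bar\theta_1+d\zeta_2\wedge\bar\theta_2) \]
descends to a closed real $(1,1)$-form on $Z$. The form $\kappa=i\sum_jd\zeta_j\wedge d\bar\zeta_j$ and a constant volume form $\nu$ of $E_1$ also descend to closed forms. With $\alpha=\sum_j\bar t_j\,d\zeta_j$ we have $\eta^2=\frac12\,\alpha\wedge\bar\alpha\wedge dx\wedge d\bar x$. So $\eta^2\wedge\kappa\wedge\nu$ is $|t_1|^2+|t_2|^2$ times a constant volume form of $\mathbb D\times E_1\times E_2$, and $[\eta]^2\neq 0$. By Theorem~\ref{t:mapping} for the torus bundle $Z\to C$, all classes in $V^2_{hyp}(Z)$ come from $C$ and have square zero. Hence $[\eta]$ is not hyperbolic.

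Amenable subgroups of $\Gamma$ are cyclic, so every amenable subgroup of $\pi_1(Z)$ lies in some $\Lambda\rtimes\langle\gamma\rangle$ with $\gamma\neq 1$. Being a hyperbolic isometry of $\mathbb D$, the element $\gamma$ does not have the eigenvalue $1$ on $E_1$. By Galois conjugation the same holds on $E_2$. Write $\theta=d\varphi$. Then $\varphi\circ\gamma-\gamma\varphi$ is constant, and since $\gamma-1$ is invertible we can make it zero by adding a constant to $\varphi$. Now $-\operatorname{Re}\sum_j\bar\varphi_j\,d\zeta_j$ is a primitive of $\eta$ which is invariant under $\Lambda\rtimes\langle\gamma\rangle$. Thus $\eta$ is exact on all coverings with amenable fundamental group.

Embed $Z\times C$ in a projective space, and let $S$ be its intersection with four general quadrics. By the theorems of Bertini and Lefschetz, $S$ is a smooth surface and $S\subset Z\times C$ is an isomorphism on $\pi_1$. We claim that the projection $S\to C\times C$ is finite. Three distinct points impose independent conditions on quadrics, so the quadrics containing a given variety of positive dimension have codimension at least three. As $C\times C$ has dimension two, at each of the four steps a general quadric lowers the maximal dimension of the fibres by one. Initially this dimension is four, which proves the claim.

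It follows that the sum of the two point classes of $C\times C$ pulls back to an ample class on $S$. Let $\omega_0$ be a K\"ahler form in this class. Like the area form of $C$, it has a hyperbolic class and is exact on coverings with amenable fundamental group. For small $s>0$ the form $\omega=\omega_0+s\,\eta|_S$ is K\"ahler, and it is still exact on these coverings. If $[\omega]$ were hyperbolic, then so would be $[\eta]|_S$. Since $S\subset Z\times C$ is the classifying map, the last statement of Theorem~\ref{t:mapping} would make $[\eta]$ hyperbolic on $Z\times C$, and hence on $Z$. We have seen that it is not.
\end{proof}

\begin{rem}
Unlike the symplectic examples of~\cite{BK}, the surface $S$ also carries non-degenerate forms with hyperbolic class, for instance $\omega_0$. We do not know a compact manifold which has an atoroidal K\"ahler class but no hyperbolic one.
\end{rem}

A compact complex $n$-manifold is \emph{balanced hyperbolic}~\cite{MP} if it carries a closed strictly positive $(n-1,n-1)$-form with hyperbolic class. Fu, Wang and Wu~\cite[Theorems~1.3 and~1.4]{FWW} proved the following statement under the additional assumption that $\pi_i(\hat X)=0$ for $2\leq i\leq 2n-3$, or that the centre of the modification is finite.

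\begin{cor}\label{c:balanced}
Let $f\colon\hat X\to X$ be a modification of compact complex manifolds. If $\hat X$ is balanced hyperbolic, then so is $X$.
\end{cor}
\begin{proof}
Let $\Theta$ be a form on $\hat X$ as in the definition. Modifications induce isomorphisms on fundamental groups, so $f_![\Theta]$ is hyperbolic by Theorem~\ref{t:degree}. This is the class of the current $f_*\Theta$.

Its positivity is shown as in~\cite[Section~3.2]{FWW}. By Alessandrini and Bassanelli~\cite{AB}, the manifold $X$ is balanced, and every positive $\partial\bar\partial$-closed $(1,1)$-current $T$ on $X$ is the push-forward of such a current $\hat T$ in the Aeppli class $f^*[T]$. If $T\neq 0$, then the Bott--Chern class of $f_*\Theta$ takes the value $\int\Theta\wedge\hat T>0$ on $T$. By~\cite[Lemma~3.3]{FX}, a Bott--Chern class which is positive on all such currents contains a strictly positive smooth form.
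\end{proof}

\end{document}
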